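\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newcommand\qed{\hfill$\square$\medskip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\ord}{ord}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\D{\mathbb{D}}
\newcommand\E{\mathcal{E}}
\newcommand\X{\mathcal{X}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\fS{\mathfrak{S}}
\newcommand\cris{\mathrm{cris}}

\begin{document}
\title{Lifting homomorphisms of $p$-divisible groups\\ in equal characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

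\section*{Introduction}

In this paper we consider two $p$-divisible groups over $k[\![t]\!]$ and describe the homomorphisms between their reductions modulo $t^N$ for all large $N$. We obtain an exact formula of the kind found by Keating for certain one-dimensional formal groups, with no restriction on the groups.

Keating \cite{Ke} determined the endomorphisms modulo $t^N$ of a one-dimensional formal module whose height drops by one at the generic point. Further exact results are known for particular families. Examples are the calculations on special cycles by Kudla and Rapoport \cite{KR} and by Terstiege \cite{T}, and the formula of Naskr\k{e}cki \cite{N} for multiples of a point on an elliptic curve. Maulik, Shankar and Tang \cite{MST1}, \cite{MST2} and Jiang, Shankar and Yang \cite{JSY} studied special endomorphisms along curves in orthogonal Shimura varieties. The authors of \cite{JSY} find recursive patterns at supersingular points and remark that they have no satisfactory conceptual explanation for them. In the general case only estimates seem to have been known. These are bounds such as those in \cite{GL}, section 6, and the order of magnitude, which is the subject of the theory of logarithmic growth of Dwork \cite{Dw}, Chiarellotto and Tsuzuki \cite{CT} and Ohkubo \cite{O1}, \cite{O2}.

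\medskip
Here are the precise statements.

Let $p$ be any prime and let $k$ be an algebraically closed field of characteristic $p$. Put $R=k[\![t]\!]$ and $R_N=R/(t^N)$. Let $X$ and $Y$ be $p$-divisible groups over $R$ with special fibres $X_0$ and $Y_0$. By a \emph{slope difference} we mean a number $\mu_Y-\mu_X$, where $\mu_X$ and $\mu_Y$ are Newton slopes of the generic fibres of $X$ and $Y$. (\'Etale groups have slope $0$.) The \emph{lifting order} of $f\in\Hom(X_0,Y_0)$ is
\[
\ell(f)=\sup\{N\geq 1;\ f \text{ lifts to a homomorphism over } R_N\}.
\]
We call a sequence $(\ell_n)$ \emph{stable of slope} $\lambda$ if there are positive integers $r,d$ with $r/d=\lambda$, and rational numbers $a_n>0$ and $b_n$ depending only on $n$ modulo $r$, such that
\[
\ell_n=a_n\,p^{d\lfloor n/r\rfloor}+b_n\qquad\text{for all large } n.
\]

\begin{The}\label{A}
Let $f\in\Hom(X_0,Y_0)$ and suppose that no multiple $p^nf$ lifts over $R$. Then the sequence $\ell(p^nf)$ is stable, and its slope is a slope difference. In particular, $\sum_n\ell(p^nf)T^n$ is a rational function.
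\end{The}

The period $r$ cannot be bounded in terms of the heights of $X$ and $Y$, see Proposition \ref{ex}.

The main theorem treats all homomorphisms at once. Let $V$ be any $\Q_p$-subspace of $\Hom(X_0,Y_0)\otimes\Q$, for example the whole space or a space of special endomorphisms. Liftings are unique, so we can put
\[
H_N=V\cap\Hom(X_{R_N},Y_{R_N}),\qquad H_\infty=V\cap\Hom(X,Y).
\]

\begin{The}\label{B}
Suppose that $H_\infty$ does not span $V$. Then there is a decomposition
\[
V=(H_\infty\otimes\Q)\oplus V^+,\qquad V^+=\bigoplus_\lambda V^\lambda,
\]
where $\lambda$ runs through the positive slope differences, and there are integers $d,\rho\geq1$, a strictly decreasing chain of lattices $(L_i)_{i\in\Z}$ in $V^+$ and rational numbers $a_i>0$ and $b_i$ with the following properties.
\begin{enumerate}
\item All $d\lambda$ are integers. If $\Pi$ denotes the map which is $p^{d\lambda}$ on $V^\lambda$, then
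\[
L_{i+\rho}=\Pi L_i,\qquad a_{i+\rho}=p^da_i,\qquad b_{i+\rho}=b_i.
\]
\item For large $i$ the numbers $N_i=a_i+b_i$ are strictly increasing integers, and
\[
H_N=H_\infty\oplus L_i\qquad\text{for } N_{i-1}<N\leq N_i.
\]
\end{enumerate}
In particular, the length of $H_1/H_N$ is $\big(\sum_\lambda\lambda\dim V^\lambda\big)\log_pN+O(1)$.
\end{The}

Thus finitely many lattices and finitely many rational numbers determine $H_N$ for all large $N$. These data, and the meaning of ``large'', depend on $X$, $Y$ and $V$. By the theorem of Serre and Tate, the same description holds for abelian schemes. In the case of one-dimensional formal groups we obtain a formula for every generic height (Corollary \ref{onedim}).

There is a similar result for line bundles. If $\X$ is smooth and proper over $R$ and $\cL$ is a line bundle on the special fibre $\X_0$, let $\ell(\cL)$ be the supremum of the $N$ such that $\cL$ extends to $\X_{R_N}$.

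\begin{The}\label{C}
Suppose that $H^2_{\cris}(\X_0/W(k))$, $H^3_{\cris}(\X_0/W(k))$ and $H^2(\X,\cO_\X)$ are torsion free, and that $H^2_{\mathrm{dR}}(\X/R)\to H^2(\X,\cO_\X)$ is surjective. If no power $\cL^{p^n}$ extends to $\X$, then $\ell(\cL^{p^n})$ is stable of slope $1-\mu$, where $\mu<1$ is a slope of the second crystalline cohomology of the geometric generic fibre.
\end{The}

This applies to K3 surfaces, and also to smooth complete intersection surfaces of any geometric genus.

Finally we obtain an exact form of logarithmic growth. Let $K=W(k)[1/p]$, with valuation $v$, and let $S=W(k)[\![t]\!][1/p]$.

\begin{The}\label{Dw}
Let $z=\sum z_it^i\in K[\![t]\!]$ be a coordinate of a horizontal section of a differential module over $S$ with Frobenius structure. If the $z_i$ are unbounded, then the sequence $\min\{i;\ v(z_i)<-n\}$ is stable.
\end{The}

The slope of this sequence is the order of logarithmic growth of $z$, whose rationality is due to Ohkubo \cite{O1}. Formulas of the same shape were proved by Kramer-Miller \cite{KM} for a different invariant, the ramification breaks of certain geometric $p$-adic characters.

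\medskip
Let us indicate how the proofs are arranged.

In section 1 we attach to $f$ a vector $x$ of power series which solves an equation $x=A\sigma(x)$, in such a way that $\ell(f)$ is the degree of the first nonintegral coefficient of $x$. Criteria of this kind, based on the windows of Zink \cite{Z}, are used in \cite{KR}, section 8 and \cite{T}, section 3, where the recursion is solved explicitly. A crystalline variant is used in \cite{MST1}.

In section 2 we show that, for suitable $r$ and $d$, the vector $p^{rm}x$ is $p$-adically close to a product $B\cdot\sigma^{dm}(w)$ in the relevant degrees. Here $B$ and $w$ are series with rational exponents which do not depend on $m$. The use of such series, and the passage to the extreme slope of a minimal submodule, follow de Jong \cite{dJ}, Kedlaya \cite{Ked} and Ohkubo \cite{O2}.

In section 3 we locate the first nonintegral coefficient of such a product exactly. The factor $w$ gives the main term of our formula and the factor $B$ gives the constant term. Theorems \ref{A} and \ref{B} are proved in section 4, and Theorems \ref{C} and \ref{Dw} in section 5.

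\tableofcontents

\section{Homomorphisms of $p$-divisible groups and Frobenius equations}

In this section we fix some notation and translate the lifting problem into a problem about power series.

Let $W=W(k)$ and $\fS=W[\![t]\!]$. The ring $S=\fS[1/p]$ is a principal ideal domain. It consists of the series in $K[\![t]\!]$ with bounded coefficients. We extend the Frobenius $\sigma$ of $K$ to $K[\![t]\!]$ by $\sigma(t)=t^p$.

Let $\Gamma$ be the ring of formal sums $\sum_{i\in\Q}z_it^i$ with $z_i\in W$ such that, for every $n$, the set $\{i;\ z_i\notin p^nW\}$ is well-ordered. It is a complete discrete valuation ring with uniformizer $p$. Its residue field is the field of Hahn series $k(\!(t^\Q)\!)$, which is algebraically closed. The automorphism $\sigma(\sum z_it^i)=\sum\sigma(z_i)t^{pi}$ lifts the Frobenius of this field. Hence $\Gamma$ is its ring of Witt vectors, and the Dieudonn\'e--Manin classification holds over $\E=\Gamma[1/p]$. We have $S\subset\E$. Limits in $\E$ always refer to the $p$-adic topology.

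For a vector or matrix $z$ over $\E$ or over $K[\![t]\!]$ we write $z_i$ for the coefficient of $t^i$, and $v(z_i)$ for the least valuation of an entry of $z_i$. If $z$ is a vector with $h$ entries, we put
\[
\ell(z)=\min\{i;\ z_i\notin W^h\},
\]
where the minimum of the empty set is $\infty$. Then $\ell(z+z')\geq\min\{\ell(z),\ell(z')\}$, with equality if $\ell(z)\neq\ell(z')$.

For $A\in\GL_h(S)$ let
\[
\Sol(A)=\{x\in K[\![t]\!]^h;\ x=A\sigma(x)\}.
\]
The slopes of the isocrystal $(\E^h,A\sigma)$ are called the \emph{generic slopes} of $A$.

\begin{Lem}\label{uniq}
Every solution of $x=A\sigma(x)$ modulo $t$ extends uniquely to a solution modulo $t^N$, for any $N$, and hence to an element of $\Sol(A)$. In particular, $\Sol(A)$ is a $\Q_p$-vector space of dimension at most $h$.
\end{Lem}
\emph{Proof.} For $i>0$ the coefficient of $t^i$ in $A\sigma(x)$ involves only the $x_j$ with $j\leq i/p$. The solutions modulo $t$ are the fixed vectors of an isocrystal of rank $h$ over $K$. \qed

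Let $\D_X$ be the value on $\fS$ of the contravariant Dieudonn\'e crystal of $X$, see \cite{BBM}. It is a free $\fS$-module with a map $F_X:\sigma^*\D_X\to\D_X$ which becomes bijective after inverting $p$. Let $\D_X^1\subset\D_X$ be the preimage of the Hodge filtration of $\D_X/p$. The quotient $\D_X/\D^1_X$ is free over $R$. Hence $\D_X^1$ is free over $\fS$, and $\D_X^1/t^N$ is the preimage of the Hodge filtration in $\D_X/t^N$. We use the same notation for $Y$.

We choose a basis of $\Hom_\fS(\D_Y^1,\D_X^1)$ and identify this module with $\fS^h$. On $S^h$ the map $u\mapsto F_X\circ\sigma^*u\circ F_Y^{-1}$ then has the form $A\sigma$ with $A\in\GL_h(S)$. Since $\D_X\otimes\Gamma$ is the Dieudonn\'e module of $X$ over $k(\!(t^\Q)\!)$, and similarly for $Y$, the generic slopes of $A$ are the negatives of the slope differences. Dieudonn\'e theory over $k$ and Lemma \ref{uniq} give an isomorphism
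\[
\Hom(X_0,Y_0)\otimes\Q\longrightarrow\Sol(A),\qquad f\longmapsto x(f).
\]

\begin{Pro}\label{crit}
Let $f\in\Hom(X_0,Y_0)\otimes\Q$ and $N\geq1$. Then $f$ comes from a homomorphism over $R_N$ if and only if $\ell(x(f))\geq N$.
\end{Pro}
\emph{Proof.} We use induction on $N$. Modulo $t$, the submodules $\D_X^1$ and $\D_Y^1$ are the images of the Verschiebung. This operator is bijective on the isocrystals and commutes with $f$. So $f$ respects the Dieudonn\'e modules if and only if it respects these submodules. This is the case $N=1$.

For the step from $N$ to $N+1$ we may assume that $f$ comes from a homomorphism $f_N$ over $R_N$. The ring $\fS/t^{N+1}$ has no $p$-torsion, and $t^N$ has square zero in it. Hence the kernel $(p,t^N)$ of $\fS/t^{N+1}\to R_N$ has divided powers, and they are respected by $\sigma$. Evaluating the crystals on this thickening, we obtain from $f_N$ a map
\[
u:\D_Y/t^{N+1}\longrightarrow\D_X/t^{N+1}.
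\]
It commutes with Frobenius and is induced by $f$ modulo $t$. By Lemma \ref{uniq} it equals $x(f)$ modulo $t^{N+1}$.

The reduction of $u$ modulo $p$ is the value of the same morphism of crystals on $R_{N+1}\to R_N$, where the kernel carries the trivial divided powers. These are nilpotent. By Grothendieck--Messing theory \cite{Me}, the homomorphism $f_N$ lifts over $R_{N+1}$ if and only if this reduction respects the Hodge filtrations. This means that $u$ maps $\D^1_Y/t^{N+1}$ into $\D^1_X/t^{N+1}$, that is, $\ell(x(f))\geq N+1$. \qed

\section{On the structure of solutions of Frobenius equations}

In this section $A\in\GL_h(S)$ is arbitrary, and we isolate the leading part of its solutions. We write $\varphi=A\sigma$. We fix an integer $d\geq1$ which is a common denominator of the generic slopes of $A$, and we put
\[
q=p^d,\qquad\tau=\sigma^d.
\]

\begin{Lem}\label{min}
Let $V\subset\Sol(A)$ be a subspace. There is a smallest direct summand $M(V)$ of $S^h$ such that $V\subset M(V)\otimes_SK[\![t]\!]$. It is spanned by its image under $\varphi$.
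\end{Lem}
\emph{Proof.} Consider the linear forms on $S^h$ whose extensions to $K[\![t]\!]^h$ vanish on $V$. They form a saturated submodule of the dual, hence a direct summand. Its annihilator $M(V)$ has the first property. The span $M'$ of $\varphi(M(V))$ is a direct summand of the same rank, since $\varphi$ maps a basis of $S^h$ to a basis. As $\varphi$ fixes the elements of $V$, we have $V\subset M'\otimes_SK[\![t]\!]$. Thus $M(V)\subset M'$, and equality follows. \qed

For $V\neq0$ we define $\lambda(V)$ by requiring that $-\lambda(V)$ is the smallest slope of $\varphi$ on $M(V)\otimes_S\E$. It is one of the generic slopes of $A$.

\begin{Pro}\label{lead}
Let $V\neq0$, let $\lambda=\lambda(V)$ and $r=d\lambda$. There is an $h\times s$ matrix $B$ over $\E$ whose columns form a basis of the part of slope $-\lambda$ of $M(V)\otimes\E$, and there are $\Q_p$-linear maps
\[
y_i:V\to K^s\quad(i\in\Q),\qquad w_C:V\to\E^s\quad(C=1,2,\dots)
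\]
with the following properties.
\begin{enumerate}
\item For $i<C$ the coefficient of $t^i$ in $w_C(x)$ is $y_i(x)$. We have $y_i=0$ for $i<0$, and $y_{qi}(x)=p^{-r}\tau(y_i(x))$ for all $i$.
\item The subspace $V'=\bigcap_i\ker y_i$ is different from $V$. If $V'\neq0$, then $\lambda(V')<\lambda$.
\item Fix $C$. For $x\in V$ and $m\geq1$ there are $z_m(x)\in S^h$ such that
\[
p^{rm}x\equiv z_m(x)\mod t^{Cq^m}\qquad\text{and}\qquad z_m(x)-B\,\tau^m(w_C(x))\longrightarrow0
\]
as $m\to\infty$, uniformly for $x$ in a compact subset of $V$.
\item We have $\lambda\geq0$. If $\lambda=0$, then $V\subset S^h$.
\end{enumerate}
\end{Pro}
\emph{Proof.} By Lemma \ref{min}, the matrix of $\varphi$ in a basis of $M(V)$ is invertible over $S$. The assertions are preserved by the inclusion of $M(V)$ in $S^h$, which is given by a matrix over $S$. So we may assume that $M(V)=S^h$.

Let $\Phi=p^r\varphi^d$ and write $\Phi^m=U_m\tau^m$, where $U_m$ is a matrix over $S$. For $x\in V$ we have
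\begin{equation}\label{it}
p^{rm}x=U_m\tau^m(x).
\end{equation}
By the Dieudonn\'e--Manin classification, $\E^h=D_1\oplus D_2$, where $D_1$ is the part of slope $-\lambda$ and $D_2$ is the sum of the parts of larger slope. The space $D_1$ has a basis fixed by $\Phi$, and $\Phi^m$ tends to zero on $D_2$. Let $B$ be the matrix of such a basis, and let $\Psi$ be the $s\times h$ matrix such that $B\Psi$ is the projection onto $D_1$. Applying $\Phi^m$ to the standard basis vectors we find
\begin{equation}\label{DM}
U_m-B\,\tau^m(\Psi)\longrightarrow0,\qquad\Psi U_m=\tau^m(\Psi).
\end{equation}
In particular, there is $c$ such that all $p^cU_m$ have entries in $\fS$.

\medskip
{\bf Claim} \emph{We have $\Psi_i=0$ for $i<0$.}

Fix $n$. There is $c_n>0$ such that $\Psi_i\equiv0$ modulo $p^{n+c}$ for $i<-c_n$. Since $U_m$ has no terms of negative degree, the coefficients of $\Psi U_m$ in degrees less than $-c_n$ are divisible by $p^n$. By (\ref{DM}) this says that $\Psi_i\equiv0$ modulo $p^n$ for $i<-c_nq^{-m}$. As $m$ and $n$ are arbitrary, the claim follows.

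\medskip
For rational $\gamma$ with $0\leq\gamma<1$ let $\Psi^{(\gamma)}=\sum_{j\geq0}\Psi_{\gamma+j}t^j$, the sum being over integers $j$. This is a matrix over $S$. We define
\[
y_{\gamma+j}(x)=(\Psi^{(\gamma)}x)_j\quad(j\geq0),\qquad y_i=0\quad(i<0),\qquad w_C(x)=\Psi x^{<C},
\]
where $x^{<C}=\sum_{j<C}x_jt^j$. By the claim, if $z\in S^h$ is congruent to $x$ modulo $t^C$, then $(\Psi z)_i=y_i(x)$ for $i<C$. This gives the first assertion of 1. Further,
\[
\tau(w_C(x))=\Psi\cdot U_1\tau(x^{<C}),
\]
and $U_1\tau(x^{<C})\equiv p^rx$ modulo $t^{qC}$ by (\ref{it}). Comparing the coefficients of $t^{qi}$ for $i<C$, we get $\tau(y_i(x))=p^ry_{qi}(x)$. This proves 1.

The space $V'$ is the common kernel of the $\Psi^{(\gamma)}$ on $V$. Some $\Psi^{(\gamma)}$ is nonzero, and no nonzero linear form over $S$ vanishes on $V$. Hence $V'\neq V$. All $\Psi^{(\gamma)}$ vanish on $M(V')$, by the construction of this module. Therefore $\Psi$ vanishes on it, and $M(V')\otimes\E\subset D_2$. This proves 2.

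For 3 we take $z_m(x)=U_m\tau^m(x^{<C})$. The congruence follows from (\ref{it}). The difference in question is $(U_m-B\tau^m(\Psi))\tau^m(x^{<C})$. It tends to zero uniformly by (\ref{DM}), because $x^{<C}$ is bounded on a compact set.

Finally choose $x$ and $i$ with $y_i(x)\neq0$, and let $C>i$. The vectors $y_{i/q^m}(x)=p^{rm}\tau^{-m}(y_i(x))$ are coefficients of $w_C(x)$, so they are bounded. Hence $r\geq0$. If $r=0$, then 3 shows that every $x\in V$ has bounded coefficients. \qed

\section{On the integrality of Frobenius twists}

In this section we compute $\ell(B\tau^m(w))$ for fixed $B$ and $w$ and large $m$. The periodicity in our theorems has its origin in the following lemma. It is a simple statement of Skolem--Mahler--Lech type in characteristic $p$, compare \cite{De}.

\begin{Lem}\label{per}
Let $G$ be an $h\times s$ matrix over $K$ and let $a\in K^s$. Then the set of $m\geq0$ with $G\tau^m(a)\in W^h$ is eventually periodic.
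\end{Lem}
\emph{Proof.} After clearing denominators, the condition reads $G'\tau^m(a')=0$ in $W_n(k)^h$ for some $n$, where $G'$ and $a'$ are integral. The map $\tau^m$ raises Witt components to the power $q^m$. So the condition is a finite system of equations
\begin{equation}\label{eq}
\sum_jc_j\,\xi_j^{q^m}=0,
\end{equation}
with $c_j,\xi_j\in k$ independent of $m$. It is enough to treat one such equation.

Let $\F\subset k$ be the algebraic closure of $\F_p$. Let $k_0$ be the field generated over $\F$ by the $c_j$ and the $\xi_j$, and put $k_m=k_0^{q^m}$. Since $k_0$ is finitely generated, $\bigcap_mk_m=\F$. Let $\gamma_1,\dots,\gamma_u$ be a basis of the $\F$-span of the $c_j$. Consider the space of $k_m$-linear relations among the $\gamma_l$. Its dimension over $k_m$ does not increase with $m$. Once this dimension has become constant, the reduced echelon basis of the space is independent of $m$, and so has entries in $\F$. Therefore the space is zero for large $m$.

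Write $c_j=\sum_lc_{jl}\gamma_l$ with $c_{jl}\in\F$. For large $m$, equation (\ref{eq}) is then equivalent to
\[
\sum_jc_{jl}^{\,q^{-m}}\xi_j=0\qquad(l=1,\dots,u).
\]
This system is periodic in $m$, since the $c_{jl}$ lie in a finite field. \qed

Now let $B$ be an $h\times s$ matrix over $\E$ whose columns are linearly independent over $K$. Then $a\mapsto|Ba|_p$ is a norm on $K^s$, and its unit ball
\[
\Lambda=\{a\in K^s;\ Ba\in\Gamma^h\}
\]
is a $W$-lattice. We fix $c\geq0$ such that
\begin{equation}\label{c}
p^cW^s\subset\Lambda\subset p^{-c}W^s.
\end{equation}

\begin{Pro}\label{two}
Let $w\in\E^s$ and suppose that $v(w_{i_0})<-c$ for some $i_0$. Put
\[
\alpha_m=\min\{i;\ \tau^m(w_i)\notin\Lambda\},\qquad\beta_m=\ell\big(B\,\tau^m(w_{\alpha_m})\big).
\]
Then $\alpha_m\leq i_0$, the sequences $(\alpha_m)$ and $(\beta_m)$ are eventually periodic, and
\[
\ell(B\,\tau^m(w))=\alpha_mq^m+\beta_m\qquad\text{for all large }m.
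\]
\end{Pro}
\emph{Proof.} The set which defines $\alpha_m$ contains $i_0$ and lies in the well-ordered set $I=\{i;\ w_i\notin p^cW^s\}$. So $\alpha_m$ exists and is at most $i_0$, and $\beta_m$ is finite. We choose $c'\geq0$ with $w\in p^{-c'}\Gamma^s$.

\medskip
{\bf Claim} \emph{The two sequences take only finitely many values.}

For $\alpha\in\Q$ let $J_\alpha=p^cW^s+\sum_{i<\alpha}Ww_i$. If $\alpha=\alpha_m$, then $\tau^m(J_\alpha)\subset\Lambda$. Hence $J_\alpha\subset p^{-c}W^s$ and $w_\alpha\notin J_\alpha$. If $\alpha<\alpha'$ are two values of the sequence, it follows that $J_\alpha$ is strictly contained in $J_{\alpha'}$. As $p^{-c}W^s/p^cW^s$ has finite length, there are finitely many values.

Similarly, let $J'_\beta=\{a\in p^{-c'}W^s;\ \ell(Ba)\geq\beta\}$. This is a $W$-module which contains $p^cW^s$. If $\beta=\beta_m<\beta'$, then $\tau^m(w_{\alpha_m})$ lies in $J'_\beta$ but not in $J'_{\beta'}$. So the values of the second sequence give a strictly decreasing chain in a module of finite length. This proves the claim.

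\medskip
Now $\alpha_m$ is the least member $\alpha$ of a fixed finite set for which $\tau^m(w_\alpha)\notin\Lambda$. Likewise, $\beta_m$ is the least member $\beta$ of a fixed finite set for which $B_\beta\tau^m(w_{\alpha_m})\notin W^h$. Thus both are determined by finitely many conditions as in Lemma \ref{per}, and they are eventually periodic.

It remains to prove the formula. Let $\alpha=\alpha_m$ and write
\[
w=w'+w_\alpha t^\alpha+w''+w'''.
\]
Here $w'$ consists of the terms of degree less than $\alpha$, and $w''$ consists of the terms whose degree lies in $I$ and exceeds $\alpha$. The remainder $w'''$ lies in $p^c\Gamma^s$.

By (\ref{c}) the matrix $p^cB$ has entries in $\Gamma$, so $B\tau^m(w''')\in\Gamma^h$. Every coefficient of $B\tau^m(w')$ is a convergent sum of vectors $B_j\tau^m(w_i)$ with $i<\alpha$. These are integral by the definition of $\alpha_m$. Hence also $B\tau^m(w')\in\Gamma^h$. Further,
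\[
\ell\big(B\tau^m(w_\alpha t^\alpha)\big)=\alpha q^m+\beta_m.
\]
Since $I$ is well-ordered and $\alpha$ lies in a finite set, there is $\delta>0$, independent of $m$, such that all terms of $w''$ have degree at least $\alpha+\delta$. There is also $c''$ such that $B_j\equiv0$ modulo $p^{c'}$ for $j<-c''$. It follows that
\[
\ell(B\tau^m(w''))\geq(\alpha+\delta)q^m-c''.
\]
For large $m$ this exceeds $\alpha q^m+\beta_m$, because $\beta_m$ is bounded. The formula follows. \qed

\section{Calculation of lifting orders}

We first combine the results of the last two sections for an arbitrary Frobenius equation. The matrix $P$ in the following theorem is needed only for Theorem \ref{Dw}. Elsewhere it is the identity.

\begin{The}\label{main}
Let $A\in\GL_h(S)$, let $P$ be an $h'\times h$ matrix of rank $h$ over $S$, and let $V\subset\Sol(A)$ be a subspace. There is a decomposition $V=\bigoplus_{\lambda\geq0}V^\lambda$, where $V^0=V\cap S^h$ and $V^\lambda=0$ unless $-\lambda$ is a generic slope of $A$, and there is a common denominator $d$ of the generic slopes, such that the following holds.

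Let $q=p^d$ and $V^+=\bigoplus_{\lambda>0}V^\lambda$, and let $\Pi$ be $p^{d\lambda}$ on $V^\lambda$. There are functions $\alpha>0$ and $\beta$ on $V^+\setminus\{0\}$ with rational values such that
\begin{equation}\label{formula}
\ell(P\,\Pi^mx)=\alpha(x)q^m+\beta(x)\qquad\text{for all }m\geq m_0(x).
\end{equation}
On every compact subset of $V^+\setminus\{0\}$, the functions $\alpha$ and $\beta$ take finitely many values and $m_0$ can be chosen constant.
\end{The}
\emph{Proof.} We start with any $d$ as in section 2. Put $V_1=V$ and, as long as $V_j\neq0$, let $V_{j+1}=V_j'$ be the subspace given by Proposition \ref{lead}. The numbers $\lambda_j=\lambda(V_j)$ are nonnegative and strictly decreasing. Let $V^{\lambda_j}$ be a complement of $V_{j+1}$ in $V_j$. Then $V^0\subset S^h$ by part 4 of the proposition. We may assume that $V^+\neq0$.

For those $j$ with $\lambda_j>0$, let $B^{(j)}$, $y_i^{(j)}$ and $w_C^{(j)}$ be the data attached to $V_j$. Let $B$ be the matrix formed by placing the $PB^{(j)}$ side by side. Its columns are linearly independent over $\E$, because $P$ is injective and the $B^{(j)}$ belong to different slopes. We choose $c$ as in (\ref{c}). For $x=\sum x^{(j)}\in V^+$ with $x^{(j)}\in V^{\lambda_j}$ we form the column vectors
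\[
y_i(x)=\big(y_i^{(j)}(x^{(j)})\big)_j,\qquad w_C(x)=\big(w_C^{(j)}(x^{(j)})\big)_j.
\]
Since the $\lambda_j$ are positive, part 1 of Proposition \ref{lead} shows that $y_i(x)=0$ for $i\leq0$. If $x\neq0$, then $y_i(x)\neq0$ for some $i$ by the choice of the complements, and then $v(y_{q^mi}(x))$ tends to $-\infty$.

Let $L\subset V^+$ be a direct sum of lattices in the $V^\lambda$, and let $\Omega=L\setminus\Pi L$. This set is compact and open, and $V^+\setminus\{0\}$ is the disjoint union of the $\Pi^j\Omega$ for $j\in\Z$. The condition $v(y_i(x))<-c$ is open in $x$. By compactness there is therefore an integer $C$ such that every $x\in\Omega$ satisfies it for some $i<C$. We fix this $C$.

The map $w_C$ is $\Q_p$-linear, so on $\Omega$ it takes only finitely many values modulo $p^c$. By (\ref{c}), the number $\ell(B\tau^m(w))$ depends only on $w$ modulo $p^c$. We apply Proposition \ref{two} to finitely many representatives $w_C(x)$ and obtain
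\begin{equation}\label{seq}
\ell\big(B\tau^m(w_C(x))\big)=\alpha_m(x)q^m+\beta_m(x),\qquad0<\alpha_m(x)<C,
\end{equation}
for all $x\in\Omega$ and all $m$ beyond a bound independent of $x$. Only finitely many pairs of sequences $(\alpha_m(x))$, $(\beta_m(x))$ occur, and they are eventually periodic.

By part 3 of Proposition \ref{lead}, for large $m$ and all $x\in\Omega$, the vector $P\Pi^mx$ is congruent modulo $t^{Cq^m}$ to an element of $S^{h'}$ which differs from $B\tau^m(w_C(x))$ by an element of $\Gamma^{h'}$. For large $m$ the number (\ref{seq}) is less than $Cq^m$. Hence it equals $\ell(P\Pi^mx)$.

Let $e$ be a common eventual period of our sequences. For $x\in\Omega$ and $j\in\Z$ we then have
\[
\ell(P\,\Pi^{em}\,\Pi^jx)=\big(\alpha_{em+j}(x)q^j\big)\,q^{em}+\beta_{em+j}(x)
\]
for large $m$, and the two coefficients are independent of $m$. A compact subset of $V^+\setminus\{0\}$ meets only finitely many $\Pi^j\Omega$. So (\ref{formula}) and the last assertion hold after replacing $d$ by $de$.

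Finally let $0\neq x\in V^+$. Then $p^nx\in\Pi^m\Omega$, where $m$ tends to infinity with $n$. Hence $\ell(Pp^nx)$ is finite for all large $n$, and $x\notin S^h$. This shows that $V\cap S^h=V^0$. \qed

\begin{Cor}\label{single}
Let $x\in\Sol(A)$ with $x\notin S^h$, and let $P$ be as above. Then $\ell(p^nPx)$ is stable of slope $\lambda(\Q_px)$.
\end{Cor}
\emph{Proof.} Take $V=\Q_px$ in the theorem. Then $V=V^\lambda$ with $\lambda=\lambda(\Q_px)>0$, and $\Pi=p^r$ with $r=d\lambda$. Now apply (\ref{formula}) to $x,px,\dots,p^{r-1}x$. \qed

\emph{Proof of Theorem \ref{A}.} A homomorphism which lifts over every $R_N$ lifts over $R$. So Proposition \ref{crit} shows that $x(f)\notin S^h$ and that $\ell(p^nf)=\ell(p^nx(f))$. The assertion follows from Corollary \ref{single}, which also identifies the slope. \qed

\emph{Proof of Theorem \ref{B}.} We identify $V$ with a subspace of $\Sol(A)$ and apply Theorem \ref{main} with $P=1$. By Proposition \ref{crit},
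\[
H_N=\{x\in V;\ \ell(x)\geq N\}.
\]
These are lattices in $V$. Their intersection $H_\infty=V\cap\fS^h$ is a lattice in $V^0$. Put $H_N^+=H_N\cap V^+$. By compactness, the open subgroup $H_\infty\oplus H_1^+$ contains $H_N$ for large $N$. Then $H_N=H_\infty\oplus H_N^+$. For the same reason every neighbourhood of $0$ in $V^+$ contains $H_N^+$ for large $N$.

For $0\neq x\in V^+$ let $\nu(x)=(\alpha(x),\beta(x))$, and order such pairs lexicographically. By (\ref{formula}) we have $\nu(\Pi x)=(q\alpha(x),\beta(x))$. Let $L$ be a direct sum of lattices in the $V^\lambda$ with $\lambda>0$, and let $\Omega=L\setminus\Pi L$. The function $\nu$ takes finitely many values on $\Omega$. So its image can be arranged in a strictly increasing sequence $(a_i,b_i)_{i\in\Z}$, and there is $\rho\geq1$ with
\[
(a_{i+\rho},b_{i+\rho})=(qa_i,b_i).
\]
We put
\[
L_i=\{0\}\cup\{x\in V^+\setminus\{0\};\ \nu(x)\geq(a_i,b_i)\}.
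\]
These sets are strictly decreasing and satisfy $\Pi L_i=L_{i+\rho}$. The $b_i$ are bounded, and the nonzero differences $a_{i+1}-a_i$ tend to infinity with $i$. Hence $N_i=a_i+b_i$ tends to infinity and is strictly increasing for large $i$.

Let $m_0$ be the bound in (\ref{formula}) for $\Omega$. Suppose that $x\in\Pi^m\Omega$ and $\nu(x)=(a_j,b_j)$. If $m\geq m_0$, then $\ell(x)=N_j$. If $m<m_0$, then $j$ is bounded above independently of $x$. The same then holds for $\ell(x)$, since $x\notin\Pi^{m_0}L$. It follows that, for large $i$, the number $N_i$ is an integer and
\[
H_N^+=L_i\qquad\text{for }N_{i-1}<N\leq N_i.
\]
In particular $L_i$ is a lattice for large $i$, and hence for all $i$. This proves 1 and 2. The last assertion follows, because $L_i/L_{i+\rho}$ has length $d\sum\lambda\dim V^\lambda$, while $\log_pN_i=di/\rho+O(1)$. \qed

We record two special cases.

\begin{Cor}\label{onedim}
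Let $G$ be a one-dimensional formal group over $R$ whose special fibre $G_0$ has finite height, and let $g$ be the height of its generic fibre. Let $f\in\End(G_0)$ with $f\notin\End(G)\otimes\Q$. Then there are periodic sequences of rational numbers $a_n>0$ and $b_n$ such that $\ell(p^nf)=a_np^{gn}+b_n$ for large $n$.
\end{Cor}
\emph{Proof.} The generic slopes of $G[p^\infty]$ lie in $\{0,1/g\}$, so the slope in Theorem \ref{A} is $1/g$. \qed

Next let $\cO$ be a complete regular local ring of characteristic $p$ and of positive dimension, with arbitrary residue field. Consider two $p$-divisible groups over $\cO$ and a homomorphism $f$ of their closed fibres. The locus where $p^nf$ lifts is defined by an ideal $I_n\subset\cO$, by \cite{RZ}, Proposition 2.9. Let $\ord$ be the valuation defined by the powers of the maximal ideal.

\begin{Cor}
If all $I_n$ are nonzero, then the sequence $\ord(I_n)$ is stable.
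\end{Cor}
\emph{Proof.} By the Cohen structure theorem, the valuation ring of $\ord$ embeds into a ring $k[\![t]\!]$, with $k$ algebraically closed, such that $t$ is the image of a uniformizer. After this base change we have $\ord(I_n)=\ell(p^nf)$. \qed

Applied at the generic point of a prime divisor, the corollary describes the multiplicities with which this divisor occurs in the special cycles attached to the $p^nf$. The multiplicities $1+p+\dots+p^n$ computed in \cite{T}, section 3 are an example.

Finally let $G$ be any $p$-divisible formal group over $R$, and let $x$ be a point of $G$ with coordinates in $tR$. Over each $R_N$ we push out the sequence $0\to\Z\to\Z[1/p]\to\Q_p/\Z_p\to0$ along $1\mapsto x$. This gives an extension $Y$ of $X=\Q_p/\Z_p$ by $G$ over $R$, with a splitting $f$ over $k$. A lifting of $p^nf$ over $R_N$ amounts to a compatible system of $p$-power roots of $p^nx$ in $G(R_N)$. This group is killed by a power of $p$, so such a system exists if and only if $p^nx=0$ in $G(R_N)$. Thus
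\begin{equation}\label{point}
\ell(p^nf)=\ord_t(p^nx).
\end{equation}
By Theorem \ref{A}, the orders of vanishing $\ord_t(p^nx)$ form a stable sequence whenever $x$ has infinite order. For elliptic curves see \cite{N}, section 8.

\begin{Pro}\label{ex}
For every $e\geq2$ there are $X$ of height $1$, $Y$ of height $5$ and $f$ such that, for some integer $j\geq2$,
\[
\ell(p^nf)=\begin{cases}j\,p^{2n}&\text{if }e\mid n,\\ p^{2n}&\text{otherwise.}\end{cases}
\]
\end{Pro}
\emph{Proof.} Let $G_1$ be the Honda formal group with $[p](T)=T^{p^2}$. Its Frobenius kernel is $\alpha_p$. Choose $a\in k$ of degree $e$ over $\F_{p^2}$, and let $H\cong\alpha_p$ be the subgroup of $G_1\times G_1$ with tangent direction $(1,a)$. Let $G$ be the constant group $(G_1\times G_1)/H$, and let $x$ be the image of the point $(t,at)$.

Put $Q=p^{2n}$. Then $p^nx$ is the image of $(u,a^Qu)$, where $u=t^Q$. Hence $\ord_t(p^nx)$ is $Q$ times the length of the intersection of $H$ with the formal curve $u\mapsto(u,a^Qu)$. This length is $1$ if $a^Q\neq a$. If $a^Q=a$, that is, if $e\mid n$, it is a fixed number $j$ with $2\leq j\leq p$. Now use (\ref{point}). \qed

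\section{The connection to line bundles and differential equations}

In this section we deduce the two remaining theorems from Corollary \ref{single}.

\medskip
\emph{Proof of Theorem \ref{C}.} We recall that $R\Gamma_{\cris}(\X/\fS)$ is a perfect complex whose formation commutes with derived base change (\cite{BO1}, section 7), and that its Frobenius becomes an isomorphism after inverting $p$ (\cite{BO2}, section 1). After inverting $p$, its cohomology modules are free over $S$, since they carry a connection. The second one therefore has rank $b_2(\X_0)$.

Represent the complex by a minimal complex of free $\fS$-modules. The term in degree two has rank $\dim H^2_{\mathrm{dR}}(\X_0/k)$, which equals $b_2(\X_0)$ by our assumption on torsion. Hence the differentials into and out of this term vanish. So $\D=H^2_{\cris}(\X/\fS)$ is free, and its formation commutes with base change.

Let $\D^1$ be the kernel of the surjection $\D\to H^2(\X,\cO_\X)$. The target is free over $R$, so $\D^1$ is free over $\fS$. Since $H^2(\X,\cO_\X)/t^N$ injects into $H^2(\X_{R_N},\cO)$, the kernel of $\D/t^N\to H^2(\X_{R_N},\cO)$ is $\D^1/t^N$. We choose a basis of $\D^1$ and write $p^{-1}F=A\sigma$ in this basis. The crystalline Chern class of $\cL$ is fixed by $p^{-1}F$. By Lemma \ref{uniq} it extends to an element $x(\cL)\in\Sol(A)$, which is additive in $\cL$.

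\medskip
{\bf Claim} \emph{We have $\ell(\cL)=\ell(x(\cL))$.}

The Chern class of $\cL$ maps to zero in $H^2(\X_0,\cO)$, so $\ell(x(\cL))\geq1$. Let $\cL_N$ be any extension of $\cL$ over $R_N$. We form its Chern class relative to the divided power thickening $\fS/t^{N+1}\to R_N$ used in Proposition \ref{crit}. It lies in $\D/t^{N+1}$, and $F$ multiplies it by $p$. Hence it equals $x(\cL)$ modulo $t^{N+1}$.

By definition, this class is obtained from the boundary map of the sequence
\[
1\to1+\mathcal J\to\cO_{\cris}^\times\to\cO^\times_{\X_{R_N}}\to1
\]
by applying the logarithm. On the thickening $\X_{R_{N+1}}$ we have $\mathcal J=t^N\cO$ and $\log(1+a)=a$. Therefore the image of the Chern class in $H^2(\X_{R_{N+1}},\cO)$ is, up to sign, the image of the obstruction to extending $\cL_N$, which lies in $H^2(\X_{R_{N+1}},t^N\cO)$. As $H^2(\X,\cO_\X)$ is torsion free, $H^1(\X,\cO_\X)$ surjects onto $H^1(\X_{R_N},\cO)$. So the map
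\[
H^2(\X_{R_{N+1}},t^N\cO)\longrightarrow H^2(\X_{R_{N+1}},\cO)
\]
is injective. Thus $\cL_N$ extends over $R_{N+1}$ if and only if $\ell(x(\cL))\geq N+1$. The claim follows by induction.

\medskip
If $x(\cL)$ had bounded coefficients, the same argument would give a compatible system of extensions of some $\cL^{p^n}$. By Grothendieck's existence theorem this line bundle would extend to $\X$, which is excluded. So Corollary \ref{single} applies. The generic slopes of $A$ are the numbers $\mu-1$, where $\mu$ is a slope of the second crystalline cohomology of the geometric generic fibre. \qed

\emph{Proof of Theorem \ref{Dw}.} The existence of a Frobenius structure does not depend on the lifting of the $p$-power Frobenius, so we use $\sigma$. Let $A_1\sigma$ be the Frobenius structure in a basis of the module, and let $Z$ be the fundamental matrix of horizontal sections over $K[\![t]\!]$ with $Z(0)=1$. Frobenius preserves horizontal sections, so
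\[
Z=A_1\,\sigma(Z)\,A_1(0)^{-1}.
\]
Let $\mathcal N\subset K[\![t]\!]$ be the $S$-module spanned by the entries of $Z$. It is free of finite rank and contains $z$. By the last equation it is also spanned by $\sigma(\mathcal N)$. Hence $\sigma$ maps a basis of $\mathcal N$ to a basis.

Let $\mathcal N_z$ be the saturation in $\mathcal N$ of the span of $z,\sigma(z),\sigma^2(z),\dots$. It is a direct summand which $\sigma$ maps into itself. Let $x$ be a column vector whose $h$ entries form a basis of $\mathcal N_z$. The entries of $\sigma(x)$ span a direct summand of $\mathcal N$ of rank $h$ inside $\mathcal N_z$, so they form a basis as well. Thus $x\in\Sol(A)$ for some $A\in\GL_h(S)$. Since $z\notin S$, we have $x\notin S^h$.

For large $u$ we can write
\[
{}^t(z,\sigma(z),\dots,\sigma^u(z))=Px
\]
with a matrix $P$ of rank $h$ over $S$. We have $\ell(p^n\sigma^j(z))=p^j\ell(p^nz)$, and therefore
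\[
\min\{i;\ v(z_i)<-n\}=\ell(p^nz)=\ell(p^nPx).
\]
This sequence is stable by Corollary \ref{single}. \qed

\end{document}
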